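\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title{The Price of Outlier Tasks in Multi-Task Learning\\ and Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-task learning gains accuracy from a similarity structure among tasks. Its robustness to outlier tasks has mostly been studied for one structure at a time and for a minority of outliers. We reduce the contaminated problem to the uncontaminated one, for every structure and every fraction of outliers. Suppose that $k$ unknown tasks out of $m$ are related, that the others are arbitrary but independent of them, and that each task has $n$ observations. In any dominated model, any multi-task procedure can be converted into a robust one. The average squared Hellinger error of the new procedure on the related tasks is at most a constant times that of the original, run on these tasks alone with half the observations, plus $O(\log(em/k)/n)$. This price is dimension-free, and it is optimal when outliers form a majority. For principal component analysis with a bounded spike, we obtain the minimax rate in that regime. We also give a polynomial-time algorithm that denoises all low-rank groups of rows of an $m\times p$ matrix at once. On any set of rows of rank $r$, its total squared error is $O(r(p+m))$ up to logarithmic factors, whatever the other rows contain.
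\end{abstract}

\section{Introduction}

Principal component analysis (PCA) is often applied to many data sets at once, such as those held by different hospitals or devices. If their leading eigenspaces are similar, joint estimation can be much more accurate than separate estimation. Some data sets, however, may be unrelated or corrupted. Liu and Weng \cite{LW26} study this problem when the related eigenspaces lie in a ball and at most a quarter of the tasks are outliers. Their penalized estimator has a contamination error that grows with the dimension. Their depth-based estimator avoids this growth, but comes with no polynomial-time guarantee.

Most of robust multi-task learning follows the same pattern. One fixes a model and a similarity structure, such as a ball, a few clusters or a shared representation, and designs an estimator that tolerates a small fraction of outliers. This leaves two basic questions.
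\begin{itemize}
\item \emph{Statistical price}: How much accuracy must be lost to outlier tasks, for a general structure and a general fraction of outliers?
\item \emph{Computation}: Can an efficient method match an oracle that knows the related tasks, even when these are a small minority?
\end{itemize}

Let $k$ of the $m$ tasks be related, and let $\epsilon=1-k/m$ be the fraction of outliers. Our contributions are as follows.
\begin{itemize}
\item[1.] We give a reduction that makes any multi-task procedure robust (Theorem \ref{thm:main}). In any dominated model with squared Hellinger loss, and for any similarity structure, it yields
\[
\text{minimax risk with outliers}\ \lesssim\ \text{minimax risk of the $k$ related tasks alone}+\frac{\log(em/k)}{n}.
\]
The risk on the right uses half of each sample. For mean estimation and PCA, the constant in front of it can be made arbitrarily close to one. For structures that pass to subsets of tasks, a variant has price $n^{-1}\log\frac1{1-\epsilon}$, which vanishes with $\epsilon$.

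\item[2.] We prove matching lower bounds. For $\epsilon\ge1/2$ the price is unavoidable in every structure that allows identical tasks (Theorem \ref{thm:lower}). This reduces the contaminated minimax rate of PCA with a bounded spike to the uncontaminated rate, and gives it explicitly in the model of \cite{LW26} (Theorem \ref{thm:pca}). For $\epsilon<1/2$ the price is unavoidable for some structure.

\item[3.] We give a polynomial-time algorithm that competes with low-rank denoising of every subset of tasks (Theorem \ref{thm:poly}). It matches the oracle up to two logarithmic factors when the number of tasks is at most of the order of the dimension, however small $k/m$ is. It applies to multi-task PCA with one message per task (Corollary \ref{cor:polypca}).
\end{itemize}

\subsection{Related Works}

\paragraph{Robust multi-task learning.}
Duan and Wang \cite{DW23} analyze penalized estimators under several similarity structures, and Tian, Gu and Feng \cite{TGF25} treat similar linear representations. Tian, Li and Avella Medina \cite{TLA26} show that broad classes of penalized methods incur an error of order $\epsilon\sqrt{d/n}$ in dimension $d$. They also give a filtering method that is nearly optimal, in a broad regime, for tasks scattered around a common center. All these results assume a minority of outliers. The adversary of \cite{TLA26} may see all clean data, and so is stronger than ours. Our independence assumption is that of the minimax model in \cite{LW26}, and Proposition \ref{prop:examples} shows that it cannot be dropped.

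\paragraph{Unknown neighbors and list decoding.}
Blanchard, Fermanian and Marienwald \cite{BFM24} estimate many means in $\R^p$ by testing which tasks are neighbors. Their tests resolve squared distances down to about $p^{-1/2}$ times the single-task risk. The cost of adaptation for one designated target is studied in \cite{HK22,CM26}. List-decodable and semi-verified learning \cite{CSV17,DKS18,CCKL25} allow a majority of outliers, with inliers that share one distribution. Here every related task may have its own parameter.

\paragraph{Sources of the techniques.}
Our reduction uses the specialist update of Freund, Schapire, Singer and Warmuth \cite{FSSW97}. Specialists have been used to compete on many groups of examples \cite{TH22} and with experts that learn from their own subsequence \cite{KE10}. We take the groups to be all subsets of tasks. We combine this with a PAC-Bayes argument \cite{Cat07,Zha06}, the test statistic of Baraud and Birg\'e \cite{BB18}, and the logit equilibrium of a zero-sum game \cite{MP95}. Our efficient algorithm grows a subspace by deflation, as in online PCA \cite{BGKL15}. Its weights come from a barrier potential \cite{BSS12,ALO15} that is capped in the spirit of \cite{WK08}. Related Ky Fan potentials appear in list decoding \cite{DKKLT21}, and our counting step is the elliptical potential argument \cite{APS11}.

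\subsection{Notations and Organization}

We write $[m]=\{1,\dots,m\}$ and $x\wedge y=\min(x,y)$. The letters $c,C$ denote positive absolute constants, and $x\lesssim y$ means $x\le Cy$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. The orthogonal projector onto a subspace $U$ is $\Pi_U$. Scalar functions act on symmetric matrices through their eigenvalues. $\KL$ is the Kullback--Leibler divergence.

Section \ref{sec:setup} states the assumptions and Section \ref{sec:method} describes the reduction. Section \ref{sec:theory} gives upper and lower bounds. Section \ref{sec:poly} presents the polynomial-time algorithm, and Section \ref{sec:disc} discusses what remains open. All proofs are in Section \ref{sec:proofs}.

\section{Problem setup}\label{sec:setup}

Task $a\in[m]$ has $n$ observations. They are split into a training part $X_a$ and a validation part $X_a'$ of size $n'$. An unknown set $\G\subseteq[m]$ consists of \emph{genuine} tasks. Each $a\in\G$ has a loss function $\ell_a:\Theta\to[0,\infty)$, typically the squared distance to its parameter $\theta_a$. Genuine tasks need not resemble each other. A \emph{related set} is any $S\subseteq\G$ on which we wish to exploit a similarity.

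\begin{assumption}\label{as:ind}
The validation parts $X_a'$, $a\in\G$, are mutually independent. They are jointly independent of the $\sigma$-field $\mathcal F_0$ generated by all training parts and by all data of the tasks outside $\G$.
\end{assumption}

The outliers may thus depend on each other, on the true parameters and on everybody's training data. The next assumption says that a task can compare two candidate parameters.

\begin{assumption}\label{as:test}
There are constants $\alpha\ge1$, $\tau>0$ and a known real-valued function $\psi$ with $\psi(x;\theta',\theta)=-\psi(x;\theta,\theta')$ such that, for all $a\in\G$ and $\theta,\theta'\in\Theta$,
\[
\E\exp\psi(X_a';\theta',\theta)\le\exp\Big(\frac{\alpha\,\ell_a(\theta)-\ell_a(\theta')}{\tau}\Big).
\]
\end{assumption}

\begin{proposition}\label{prop:tests}
Let $\gamma\in(0,1)$. Assumption \ref{as:test} holds in the following settings.
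\begin{itemize}
\item[(i)] \emph{Any dominated model.} The validation observations are i.i.d.\ with density $q_a$, and $\ell_a(\theta)=\int(\sqrt{q_a}-\sqrt{p_\theta})^2$ for a family of densities $p_\theta$. One may take $\alpha=24$ and $\tau=192/n'$.
\item[(ii)] \emph{Means.} The validation data give $Y_a=\theta_a+\xi_a$ with $\E e^{\langle u,\xi_a\rangle}\le e^{v\|u\|^2/2}$ for all $u$, and $\ell_a(\theta)=\|\theta-\theta_a\|^2$. One may take $\alpha=\frac{1+\gamma}{1-\gamma}$ and $\tau=\frac{4v}{\gamma(1-\gamma)}$.
\item[(iii)] \emph{PCA.} The observations are i.i.d.\ $\mathcal N(0,I_d+\sigma P_a)$, where $\sigma>0$ is known and $P_a$ is a projector of rank $K$. The loss of a rank-$K$ projector $P$ is $\ell_a(P)=\|P-P_a\|_F^2$. One may take $\alpha=\frac{1+\gamma}{1-\gamma}$ and $\tau=\frac{16\kappa^2}{\gamma(1-\gamma)n'}$, where $\kappa=\frac{1+\sigma}{\sigma}$.
\end{itemize}
\end{proposition}

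For minimax statements, the observations of a genuine task are i.i.d.\ with a law indexed by $\theta_a\in\Theta$, and $\ell_a(\theta)=D^2(\theta,\theta_a)$ for a metric $D$. A \emph{similarity structure} is a sequence of permutation-invariant sets $\mathcal T_k\subseteq\Theta^k$, $k\ge1$. It is \emph{hereditary} if every subtuple of an allowed tuple is allowed. Balls, clusters, low rank and shared supports are all hereditary. Define
\[
R(k,m,n)=\inf_{\hat\theta}\ \sup\ \frac1k\sum_{a\in S}\E\,\ell_a(\hat\theta_a).
\]
The supremum runs over sets $S\subseteq[m]$ of size $k$, over $(\theta_a)_{a\in S}\in\mathcal T_k$, and over all joint laws of the other tasks. The tasks in $S$ are independent of each other and of the rest. The uncontaminated risk is $R_0(k,n)=R(k,k,n)$.

\section{Methodology}\label{sec:method}

A \emph{base procedure} $f$ takes the training data of a set of tasks $I\subseteq[m]$ and returns an estimate $f_a(X_I)$ for each $a\in I$. It need not be robust. Fix a finite library $\mathcal B$ of base procedures. An \emph{expert} is a pair $e=(I,f)$. It makes the proposal $\theta_a^e=f_a(X_I)$ for $a\in I_e:=I$, and is silent on the other tasks. We give the experts the prior
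\begin{equation}\label{eq:prior}
w(I,f)\ \propto\ \sum_{j=1}^m2^{-j}\,(2^{-j})^{|I|}(1-2^{-j})^{m-|I|}.
\end{equation}
Algorithm \ref{alg:agg} visits the tasks in turn. Each task redistributes weight among the experts that make a proposal for it.

\begin{algorithm}[h]
\caption{Aggregation over subsets of tasks}\label{alg:agg}
Set $w_1=w$.\\
\For{$a=1,\dots,m$}{
Let $\mathcal E_a=\{e:a\in I_e\}$, $\pi_a=w_a(\cdot\mid\mathcal E_a)$ and $\Psi_a(e,e')=\psi(X_a';\theta_a^e,\theta_a^{e'})$.\\
Find the distribution $\tilde\pi_a$ on $\mathcal E_a$ with $\tilde\pi_a(e)\propto\pi_a(e)\exp\big(\sum_{e'}\tilde\pi_a(e')\Psi_a(e,e')\big)$.\\
Draw $e\sim\tilde\pi_a$ and output $\hat\theta_a=\theta_a^e$.\\
Set $w_{a+1}=w_a(\mathcal E_a)\,\tilde\pi_a$ on $\mathcal E_a$, and $w_{a+1}=w_a$ elsewhere.
}
\end{algorithm}

\begin{proposition}\label{prop:fixed}
The distribution $\tilde\pi_a$ exists and is unique. For every $e\in\mathcal E_a$,
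\begin{equation}\label{eq:fixed}
\log\frac{w_{a+1}(e)}{w_a(e)}=\log\frac{\tilde\pi_a(e)}{\pi_a(e)}=\sum_{e'}\tilde\pi_a(e')\Psi_a(e,e')+\KL(\tilde\pi_a\|\pi_a).
\end{equation}
\end{proposition}

In settings (ii) and (iii) of Proposition \ref{prop:tests}, $\psi$ is a difference of empirical losses, and $\tilde\pi_a$ is an ordinary tempered posterior.

An outlier cannot change the weight of an expert whose set avoids it. Whenever a task in $S$ is estimated much worse than by the expert $(S,f)$, that expert gains weight on average. Its log-weight starts above about $-k\log(em/k)$ and never exceeds zero. The related tasks therefore share the cost of identifying $S$, and each pays about $\log(em/k)$.

\section{Theory}\label{sec:theory}

\subsection{Convergence rate of the aggregation procedure}

Let $\bar\ell_a=\sum_e\tilde\pi_a(e)\ell_a(\theta_a^e)$ be the loss of task $a$ averaged over the random draw, so that $\E\bar\ell_a=\E\ell_a(\hat\theta_a)$. For $I\subseteq\G$, let $\mathcal L_f(I)=\sum_{a\in I}\E\,\ell_a(f_a(X_I))$ be the total risk of $f$ when run on $I$ alone.

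\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:ind} and \ref{as:test} hold.
\begin{itemize}
\item[(i)] For a distribution $\rho$ on the experts with $I_e\subseteq\G$, put
\[
\Delta(\rho)=\sum_e\rho(e)\sum_{a\in I_e}\big(\bar\ell_a-\alpha\,\ell_a(\theta_a^e)\big).
\]
For each fixed $\rho$, $\E\Delta(\rho)\le\tau\KL(\rho\|w)$. For each $x>0$, with probability at least $1-e^{-x}$, the bound $\Delta(\rho)\le\tau(2\KL(\rho\|w)+x)$ holds for all $\rho$ simultaneously.
\item[(ii)] For every $f\in\mathcal B$ and every $S\subseteq\G$ of size $k\ge1$,
\begin{align}
\frac1k\sum_{a\in S}\E\,\ell_a(\hat\theta_a)&\le\frac{\alpha}{k}\,\mathcal L_f(S)+C\tau\Big(\log\frac{em}{k}+\frac{\log|\mathcal B|}{k}\Big),\label{eq:A}\\
\frac1k\sum_{a\in S}\E\,\ell_a(\hat\theta_a)&\le\frac{2\alpha}{k}\,\E_I\mathcal L_f(I)+C\tau\Big(\log\frac{m}{k}+\frac{\log(2|\mathcal B|)}{k}\Big),\label{eq:B}
\end{align}
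where $I$ is a uniformly random subset of $S$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:minimax}
Under Assumption \ref{as:test}, every similarity structure satisfies
\[
R(k,m,n)\le\alpha R_0(k,n-n')+C\tau\log\frac{em}{k}.
\]
If the structure is hereditary, then also
\[
R(k,m,n)\le\frac{2\alpha}{k}\max_{j\le k}jR_0(j,n-n')+C\tau\Big(\log\frac1{1-\epsilon}+\frac1k\Big).
\]
\end{corollary}

We comment on these bounds.
\begin{itemize}
\item There is no condition on the dimension, on the fraction of outliers, or on their separation from the related tasks. The algorithm does not know $S$, $k$ or the best member of $\mathcal B$.
\item One estimator satisfies \eqref{eq:A} for all $S$. If the genuine tasks fall into unknown groups of sizes $k_1,k_2,\dots$, each with its own structure, then the total price is of order $\tau\sum_j\big(k_j\log(em/k_j)+\log|\mathcal B|\big)$.
\item For PCA, take $\mathcal B=\{f\}$, $\gamma\le1/2$ and $n'=\lceil\gamma n\rceil$. The right side of \eqref{eq:A} is at most
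\[
\frac{1+\gamma}{1-\gamma}\cdot\frac{\mathcal L_f(S)}{k}+\frac{C\kappa^2\log(em/k)}{\gamma^2n}.
\]
So when the oracle risk dominates the last term, even its leading constant is nearly preserved.
\end{itemize}

\subsection{Minimax lower bounds}

The outliers can imitate about $m/k$ competing related sets. Each task must then choose among these with its own data.

\begin{theorem}\label{thm:lower}
Let $k\le m/2$, and let $\mathcal T_k$ contain all constant tuples. Let $L$ be an integer with $2\le L\le\max(2,\frac{2m}{3k})$. Suppose that $\Theta$ contains $L$ points at pairwise distance at least $\eta$, such that the laws of one task's data have pairwise divergences at most $\frac18\log L$. Then $R(k,m,n)\ge\eta^2/48$.
\end{theorem}

In a regular model of dimension at least of order $\log L$, such points exist with $\eta^2\asymp(\log L)/n$. The bound then matches the price in Corollary \ref{cor:minimax}. We make this explicit for PCA.

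\begin{theorem}\label{thm:pca}
Consider setting (iii) of Proposition \ref{prop:tests} with $\sigma\le1$, $K\le d/3$ and $n\sigma^2\ge C_0d$, where $C_0$ is a large absolute constant. Put $s^2=1/(n\sigma^2)$ and let $k\le m/2$.
\begin{itemize}
\item[(i)] For every similarity structure that contains the constant tuples,
\[
R_0(k,n)+s^2\Big(Kd\wedge\log\frac mk\Big)\ \lesssim\ R(k,m,n)\ \lesssim\ R_0(k,\lceil n/2\rceil)+s^2\Big(Kd\wedge\log\frac mk\Big).
\]
\item[(ii)] For the structure $\max_{a,b\in S}\|P_a-P_b\|_F\le\delta$ of \cite{LW26},
\[
R(k,m,n)\ \asymp\ s^2Kd\ \wedge\ \Big(\delta^2+\frac{s^2Kd}{k}+s^2\log\frac mk\Big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In part (ii), outliers do not change the oracle rate as long as $\log(m/k)\lesssim Kd/k$. Thus a related set of size $k\ll Kd$ can be hidden among exponentially many outliers at no cost in rate. When $\log(m/k)\le Kd$, Algorithm \ref{alg:agg} attains the rate without knowing $k$ or $\delta$, with a library that consists of pooled PCA and single-task PCA.
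\end{remark}

The next result shows that the price is also sharp for small $\epsilon$, and that some independence is necessary.

\begin{proposition}\label{prop:examples}
Consider Gaussian mean estimation with identity covariance and squared error loss.
\begin{itemize}
\item[(i)] For each $m$, there is a hereditary structure in dimension one with $\max_{j\le m}jR_0(j,1)\lesssim1$ and $R(k,m,2)\gtrsim\log(m/k)$ for all $k\ge m/2$.
\item[(ii)] Let $m=k^2$, let each task have one observation in $\R^p$, and let the related tasks share one mean. If the outliers may depend on the data of the related tasks, then the minimax risk is at least $p/2$, although the uncontaminated risk is $p/k$.
\end{itemize}
\end{proposition}

\section{A polynomial-time spectral approach}\label{sec:poly}

Algorithm \ref{alg:agg} enumerates all subsets of tasks. We now avoid this enumeration for approximately low-rank structure, which includes balls and clusters. Each task supplies one vector $Y_a$ in a Euclidean space, with $Y_a=\theta_a+\xi_a$ for $a\in\G$. No sample splitting is needed.

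\begin{assumption}\label{as:noise}
The vectors $\xi_a$, $a\in\G$, are mutually independent, and are jointly independent of $(Y_a)_{a\notin\G}$. Let $\Xi$ be the matrix with these rows. There are known $v>0$ and $p\ge1$ such that, for all $a\in\G$, all subspaces $U$ and all $t\ge0$,
\[
\Pb\big(\|\Pi_U\xi_a\|^2>v(p\wedge\dim U+t)\big)\le e^{-t},\qquad \Pb\big(\|\Xi\|^2>v(p+m+t)\big)\le e^{-t}.
\]
\end{assumption}

By a standard net argument, this holds for subgaussian noise in $\R^p$, with $v$ a constant multiple of the variance proxy. In general $p$ is an effective dimension.

\subsection{A capped barrier}

Rescale the data so that $v=1$, and put $T=p+m$. Fix $1\le L\le p$, let $h=2\sqrt{TL}$, and define
\[
\varphi(x)=\begin{cases}h^2/|x|,&x\le-h,\\ 2h+x,&x>-h.\end{cases}
\]
This function is positive, convex and continuously differentiable, with $0<\varphi'\le1$. Let $N\succeq0$ have rank at most $m$. Let $\mu_1\ge\dots\ge\mu_m$ be its largest eigenvalues, padded with zeros if necessary. Define
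\begin{equation}\label{eq:pot}
\Phi(N)=\min_{\lambda\ge2T}\Big\{L\lambda+\sum_{j=1}^m\varphi(\mu_j-\lambda)\Big\},\qquad \Gamma(N)=\varphi'\big(N-\lambda(N)I\big),
\end{equation}
where $\lambda(N)$ is the smallest minimizer. The matrix $\Gamma(N)$ is large on the directions in which $N$ is close to having a large eigenvalue.

\subsection{Online denoising of all subsets}

Let $\bar L$ be the smallest power of two that is at least $p$. For each scale $L\in\{1,2,4,\dots,\bar L\}$, Algorithm \ref{alg:poly} maintains a subspace $U_L$. It gives each task a weight that limits its effect on the potential $\Phi$, so that no coalition of outliers can make $\dim U_L$ exceed $6L$ when $L<\bar L$.

\begin{algorithm}[h]
\caption{Online spectral denoising}\label{alg:poly}
Let $U_{\bar L}$ be the whole space. For $L<\bar L$, set $U_L=\{0\}$ and $N_L=0$.\\
\For{$a=1,\dots,m$}{
Choose $\hat L$ minimizing $\dist^2(Y_a,U_L)+32L$, and output $\hat\theta_a=\Pi_{U_{\hat L}}Y_a$.\\
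\For{each scale $L<\bar L$}{
Set $y=Y_a-\Pi_{U_L}Y_a$ and $\omega_a=\min\{1,\ T/\|y\|^2,\ L/(y^\top\Gamma(N_L)y)\}$.\\
Update $N_L\leftarrow N_L+\omega_ayy^\top$.\\
\While{$\|N_L\|>7T$}{
Take a top eigenpair $(\mu,u)$. Set $U_L\leftarrow U_L+\mathrm{span}(u)$ and $N_L\leftarrow N_L-\mu uu^\top$.
}
}
}
\end{algorithm}

Apart from elementary linear algebra, the algorithm performs $O(m\log(2p))$ eigendecompositions and one-dimensional convex minimizations. We treat these operations as exact.

\begin{theorem}\label{thm:poly}
Let Assumption \ref{as:noise} hold. Let $S\subseteq\G$, and let $\Theta_S$ be the matrix with rows $\theta_a$, $a\in S$. For every subspace $V$ of dimension $r\ge1$, Algorithm \ref{alg:poly} satisfies
\[
\sum_{a\in S}\E\|\hat\theta_a-\theta_a\|^2\ \lesssim\ \sum_{a\in S}\dist^2(\theta_a,V)+vr(p+m)\log(2p)\log\Big(2+\frac{\|\Theta_S\|^2}{v(p+m)}\Big).
\]
Moreover, $\E\|\hat\theta_a-\theta_a\|^2\lesssim vp$ for every $a\in\G$.
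\end{theorem}

\begin{remark}
With Gaussian noise and $S$ known, the minimax total risk over $k\times p$ matrices of rank $r\le k\wedge p$ is of order $vr(p+k)$; see, for example, \cite{DG14}. Theorem \ref{thm:poly} matches this up to logarithmic factors in two regimes. One is $m\lesssim p$, with $k$ arbitrary. The other is $k\gtrsim m$, which allows any fixed fraction of outliers below one.
\end{remark}

For PCA, let $\hat\Sigma_a$ be the sample covariance matrix of task $a$. Let $g$ equal $0$ on $[0,1+\sigma/8]$, equal $1$ on $[1+\sigma/4,\infty)$, and be linear in between. Each task sends the smoothed projector $Y_a=g(\hat\Sigma_a^{1/2})$. Run Algorithm \ref{alg:poly} in the space of symmetric matrices, with $p=Kd$ and $v=Cs^2$. Let $\hat P_a$ be the projector onto the top $K$ eigenvectors of $\hat\theta_a$.

\begin{corollary}\label{cor:polypca}
Assume the conditions on $\sigma,K,d,n$ of Theorem \ref{thm:pca}. Let the genuine tasks be independent of each other and of the outliers. For every $S\subseteq\G$ of size $k\ge1$ and every linear space $V$ of symmetric matrices of dimension $r\ge1$,
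\[
\frac1k\sum_{a\in S}\E\|\hat P_a-P_a\|_F^2\ \lesssim\ s^2Kd\ \wedge\ \Big(\frac1k\sum_{a\in S}\dist^2(P_a,V)+\frac{rs^2(Kd+m)}{k}\log(2Kd)\log(2mn)\Big).
\]
\end{corollary}

In the model of \cite{LW26}, take $V$ to be the span of one related projector. The bound then matches Theorem \ref{thm:pca}(ii) up to logarithmic factors whenever $m\lesssim Kd$ or $k\gtrsim m$.

\section{Discussions}\label{sec:disc}

Under independent contamination, a risk bound for uncontaminated multi-task learning transfers to any fraction of outlier tasks, at a dimension-free price. For low-rank structure, this can be nearly achieved in polynomial time in high dimensions.

The results have limits. They concern the average error over a related set, and not the maximum error. For $\epsilon<1/2$, our price is optimal over hereditary structures but not for each of them: for a ball it can be as small as order $\epsilon^2/n$ \cite{LW26,TLA26}. For PCA, the upper bound holds for all $\sigma$, but we prove sharpness only for $\sigma\le1$. Finally, when $m\gg p$ and $k\ll m$, Theorem \ref{thm:poly} pays about $rm/k$ per task where Theorem \ref{thm:main} pays $\log(m/k)$. Statistical query lower bounds for list decoding \cite{DKS18} suggest that part of this gap is computational, but we do not prove this.

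\section{Proofs of technical results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:tests}}

(i) Write $u=\sqrt{p_\theta}$, $u'=\sqrt{p_{\theta'}}$ and $t=(u'-u)/(u'+u)$, with $0/0=0$. Let $\psi=\frac1{12}\sum_it(x_i)$, summed over the validation observations. Put
\[
z=\frac{u'+u}2,\qquad b=\frac{u'-u}2,\qquad f=\sqrt{q_a}-u,
\]
so that $zt=b$, $|t|\le1$ and $\sqrt{q_a}=z+(f-b)$. In $L^2$ we have $\langle z,b\rangle=0$. Hence
\begin{align*}
\E t&\le2\langle f-b,b\rangle+\|f-b\|^2=\|f\|^2-\|b\|^2,\\
\E t^2&\le2\|b\|^2+2\|f-b\|^2\le4\|f\|^2+6\|b\|^2.
\end{align*}
Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\log\E e^{t/12}\le\|f\|^2/9-\|u-u'\|^2/96$. Now use $\|f\|^2=\ell_a(\theta)$, the inequality $\|u-u'\|^2\ge\ell_a(\theta')/2-\ell_a(\theta)$, and independence.

(ii) Abbreviate $\ell=\ell_a(\theta)$ and $\ell'=\ell_a(\theta')$. Let
\[
\psi=\frac\gamma{4v}\big(\|Y_a-\theta\|^2-\|Y_a-\theta'\|^2\big)=\frac\gamma{4v}\big(\ell-\ell'+2\langle\xi_a,\theta'-\theta\rangle\big).
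\]
Since $\|\theta'-\theta\|^2\le2(\ell+\ell')$, we have $\log\E e^\psi\le\frac\gamma{4v}\big((1+\gamma)\ell-(1-\gamma)\ell'\big)$.

(iii) Let $\psi=\beta\sum_ix_i^\top(P'-P)x_i$ with $\beta=\gamma\sigma/(8(1+\sigma)^2)$. Let $\nu_j$ be the eigenvalues of $\Sigma^{1/2}(P'-P)\Sigma^{1/2}$, where $\Sigma=I+\sigma P_a$. Then
\[
|2\beta\nu_j|\le\tfrac12,\qquad\sum_j\nu_j=\frac\sigma2(\ell-\ell'),\qquad\sum_j\nu_j^2\le2(1+\sigma)^2(\ell+\ell').
\]
Therefore
\[
\frac1{n'}\log\E e^\psi=-\frac12\sum_j\log(1-2\beta\nu_j)\le\beta\sum_j\nu_j+2\beta^2\sum_j\nu_j^2\le\frac{\beta\sigma}2\big((1+\gamma)\ell-(1-\gamma)\ell'\big).\qquad\qed
\]

\subsection{Proof of Proposition \ref{prop:fixed}}

A fixed point exists by Brouwer's theorem, and it has full support. It satisfies $\log(\tilde\pi_a/\pi_a)=\Psi_a\tilde\pi_a+c$ for a scalar $c$. Average this identity under $\tilde\pi_a$. By antisymmetry $\tilde\pi_a^\top\Psi_a\tilde\pi_a=0$, so $c=\KL(\tilde\pi_a\|\pi_a)$. This gives \eqref{eq:fixed}.

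If $\nu,\nu'$ are two fixed points, then
\[
\langle\nu-\nu',\log\nu-\log\nu'\rangle=(\nu-\nu')^\top\Psi_a(\nu-\nu')=0,
\]
so $\nu=\nu'$. Uniqueness and compactness also make $\tilde\pi_a$ a continuous function of $(\pi_a,\Psi_a)$, and hence measurable. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:minimax}}

We use the variational inequality $\sum\nu F\le\KL(\nu\|\pi)+\log\sum\pi e^F$, valid for distributions $\nu,\pi$ on a finite set.

\emph{Part (i).} Let $\mathcal F_a$ be generated by $\mathcal F_0$ and $X_1',\dots,X_a'$. For $a\in\G$ and $e\in\mathcal E_a$, define
\[
Z_a(e)=\sum_{e'\in\mathcal E_a}\pi_a(e')\exp\Big(\Psi_a(e',e)+\frac{\ell_a(\theta_a^{e'})-\alpha\,\ell_a(\theta_a^e)}\tau\Big).
\]
The proposals and $\pi_a$ are $\mathcal F_{a-1}$-measurable, and $X_a'$ is independent of $\mathcal F_{a-1}$. Assumption \ref{as:test} therefore gives $\E[Z_a(e)\mid\mathcal F_{a-1}]\le1$.

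Apply the variational inequality with $\nu=\tilde\pi_a$ and $\pi=\pi_a$. By antisymmetry and \eqref{eq:fixed},
\begin{align*}
\frac{\bar\ell_a-\alpha\,\ell_a(\theta_a^e)}\tau&\le\KL(\tilde\pi_a\|\pi_a)+\sum_{e'}\tilde\pi_a(e')\Psi_a(e,e')+\log Z_a(e)\\
&=\log\frac{w_{a+1}(e)}{w_a(e)}+\log Z_a(e).
\end{align*}
Now let $I_e\subseteq\G$, and sum over $a\in I_e$. The weight of $e$ does not change at the other tasks, so the sum telescopes. Put $Z(e)=\prod_{a\in I_e}Z_a(e)$, which has $\E Z(e)\le1$. Averaging over $\rho$ gives
\[
\frac{\Delta(\rho)}\tau\le\sum_e\rho(e)\log\frac{w_{m+1}(e)}{w(e)}+\sum_e\rho(e)\log Z(e).
\]
Every update preserves total weight, so $w_{m+1}$ is a probability distribution. The first sum thus equals $\KL(\rho\|w)-\KL(\rho\|w_{m+1})\le\KL(\rho\|w)$.

For fixed $\rho$, the second sum has nonpositive expectation by Jensen's inequality. For the uniform statement, Markov's inequality gives $\sum_{e:I_e\subseteq\G}w(e)Z(e)\le e^x$ with probability at least $1-e^{-x}$. On this event, the variational inequality bounds the second sum by $\KL(\rho\|w)+x$ for all $\rho$.

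\emph{Part (ii).} Let $\rho_1$ be the point mass at $(S,f)$. Let $\rho_2$ be uniform on $\{(I,f):I\subseteq S\}$. Each $a\in S$ is covered with probability $1$ under $\rho_1$ and $1/2$ under $\rho_2$. By part (i), it remains to bound the two divergences. The normalizing constant in \eqref{eq:prior} is at most $|\mathcal B|$.

If $k\le m/2$, keep the term $j=\lceil\log_2(m/k)\rceil$, for which $\frac k{2m}<2^{-j}\le\frac km\le\frac12$. For every $I\subseteq S$,
\[
\log\frac1{w(I,f)}\le\log|\mathcal B|+(k+1)\log\frac{2m}k+2k\le\log|\mathcal B|+Ck\log\frac mk.
\]
This bounds both divergences.

If $k>m/2$, keep the term $j=1$, which gives $w(I,f)\ge2^{-m-1}/|\mathcal B|$. Then $\KL(\rho_1\|w)\le\log|\mathcal B|+Ck$, and
\[
\KL(\rho_2\|w)\le\log(2|\mathcal B|)+(m-k)\log2\le\log(2|\mathcal B|)+k\log\frac mk.
\]
The last step uses $y\log2\le\log(1+y)$ for $0\le y\le1$. This proves \eqref{eq:A} and \eqref{eq:B}.

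For the corollary, let $f$ apply to each set of size $j$ an estimator whose worst-case risk is arbitrarily close to $R_0(j,n-n')$. Use \eqref{eq:A} and \eqref{eq:B} with $\G=S$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We use the following standard testing bound.

\begin{lemma}\label{lem:fano}
Let a parameter be uniform on $L\ge2$ points at pairwise distance at least $\eta$. Suppose that the corresponding laws of the data have pairwise divergences at most $\frac14\log L$. Then every estimator has expected squared error at least $\eta^2/16$.
\end{lemma}

\begin{proof}
The nearest point to the estimator is wrong with probability at least $1/4$. This follows from Fano's inequality for $L\ge4$, and from Pinsker's inequality applied to pairs for $L\le3$. When it is wrong, the error is at least $\eta/2$.
\end{proof}

In both cases below, every task receives a label in $[L]$. Given the labels, the tasks are independent and have the corresponding parameters.

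Suppose first that $L\le2m/(3k)$. Assign each label to $k$ fixed tasks. Give the remaining tasks, of which there are at least $m/3$, independent uniform labels. The data of other tasks carry no information about such a label. By Lemma \ref{lem:fano}, the expected loss averaged over all $m$ tasks is at least $\eta^2/48$.

Now choose a label class with probability proportional to its size, and let $S$ be a uniformly random $k$-subset of it. The parameters on $S$ are constant. Given the labels, $S$ is independent of the data and contains each task with probability $k/m$. Hence the expected average loss on $S$ is also at least $\eta^2/48$.

Otherwise $L=2$. Form $k$ pairs of tasks, and label each pair $(1,2)$ or $(2,1)$ by an independent fair coin. Fix the data of any remaining tasks. The two laws of a pair have divergence at most $\frac14\log2$, so every paired task has expected loss at least $\eta^2/16$. Let $S$ be one of the two label classes, chosen at random. \qed

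\subsection{Proof of Theorem \ref{thm:pca}}

We use three standard facts.
\begin{itemize}
\item[(a)] For $K\le d/3$ and $0<u\le c\sqrt K$, there are $\lceil e^{cKd}\rceil$ projectors of rank $K$ whose pairwise Frobenius distances lie in $[cu,u]$. See \cite{VL13} and the packing lemma of \cite{LW26}.
\item[(b)] The laws of one task under $P$ and $P'$ have divergence $\frac{n\sigma^2}{4(1+\sigma)}\|P-P'\|_F^2\le\|P-P'\|_F^2/(4s^2)$.
\item[(c)] Let $\hat\Sigma$ be the sample second-moment matrix of $N$ independent centered Gaussian vectors with covariances at most $2I_d$. With probability at least $1-2e^{-t}$,
\[
\|\hat\Sigma-\E\hat\Sigma\|\lesssim\sqrt{(d+t)/N}+(d+t)/N.
\]
The net argument of \cite[Theorem 4.6.1]{Ver18} proves this, and does not require identical distributions.
\end{itemize}

We first analyze pooled PCA on $j$ tasks whose projectors are within $\delta$ of each other, with at least $n/2$ observations each. Its output $\hat P$ maximizes $\langle\hat\Sigma,P\rangle$ over rank-$K$ projectors. Let $\bar P$ be the average of the true projectors and let $E=\hat\Sigma-\E\hat\Sigma$. For each of these tasks, $\langle\hat\Sigma,\hat P-P_a\rangle\ge0$ gives
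\begin{equation}\label{eq:pooled}
\frac\sigma2\|\hat P-P_a\|_F^2\le\langle\sigma(\bar P-P_a)+E,\hat P-P_a\rangle\le\big(\sigma\delta+\sqrt{2K}\|E\|\big)\|\hat P-P_a\|_F.
\end{equation}
By (c), $\E\|\hat P-P_a\|_F^2\lesssim\delta^2+s^2Kd/j$. In particular, single-task PCA has risk $O(s^2Kd)$.

\emph{Part (i).} If $\log(m/k)\le Kd$, apply Corollary \ref{cor:minimax} with $n'=\lfloor n/2\rfloor$ and $\gamma=1/2$, for which $\tau\lesssim s^2$. Otherwise use single-task PCA. This proves the upper bound.

Outliers with fixed data show that $R(k,m,n)\ge R_0(k,n)$. Next, let $L$ be the smaller of $\max(2,\lfloor2m/(3k)\rfloor)$ and $\lceil e^{cKd}\rceil$. Then $\log L\asymp Kd\wedge\log(m/k)$. Take $L$ projectors from (a) with $u^2=\frac12s^2\log L$. This choice is allowed because $s^2d\le1/C_0$. By (b), Theorem \ref{thm:lower} applies and gives the remaining term.

\emph{Part (ii).} By part (i), it suffices to show that $R_0\asymp s^2Kd/k+\delta^2\wedge s^2Kd$ at sample sizes $n$ and $\lceil n/2\rceil$. The upper bound is attained by the better of pooled and single-task PCA. For the lower bound, apply Lemma \ref{lem:fano} twice. First give all $k$ tasks one random projector from (a), with $u^2=c's^2Kd/k$ for a small constant $c'$. Then give them independent random projectors from (a), with $u^2=\delta^2\wedge c's^2Kd$. \qed

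\subsection{Proof of Proposition \ref{prop:examples}}

(i) Let $B=10\sqrt{\log(em)}$. Allow the tuples with entries in $\{0,\mu\}$, for a common $\mu\in\{B,B+\frac12\}$. Without outliers, estimate by zero every task whose observation is at most $B/2$. Estimate the others by their average, clipped to $[B,B+\frac12]$. Some task is misclassified with probability at most $me^{-B^2/8}$, and the total loss never exceeds $m(B+1)^2$. The total risk is therefore at most $1+m^2(B+1)^2e^{-B^2/8}\lesssim1$.

For the lower bound, give $2k-m$ tasks the mean zero. Form $m-k$ pairs from the others, and give each pair the means $B$ and $B+\frac12$ in an independent random order. The two laws of a pair have divergence $1/2$. By Pinsker's inequality, each paired task has expected loss at least $1/64$. Let $S$ consist of the zero tasks and one of the two other classes, chosen at random. The risk is at least $(m-k)/(64k)\ge\log(m/k)/64$.

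(ii) Index the tasks by $[k]^2$, and let $Y_{ij}=u_i+u_j'$ for independent standard Gaussian vectors $u_i,u_j'$. Given $u_i$, row $i$ is an i.i.d.\ sample from $\mathcal N(u_i,I_p)$. Given $u_j'$, column $j$ is an i.i.d.\ sample from $\mathcal N(u_j',I_p)$. Let $S$ be a uniformly random row or column. For any estimator,
\[
\|\hat\theta_{ij}-u_i\|^2+\|\hat\theta_{ij}-u_j'\|^2\ge\tfrac12\|u_i-u_j'\|^2.
\]
The right side has mean $p$, so the Bayes risk is at least $p/2$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

Throughout, $v=1$. In the first two parts of the proof we fix a scale $L<\bar L$ and drop it from the notation. Then $L\le p$ and $h\le2T$.

\subsubsection{Deterministic analysis}

\begin{lemma}\label{lem:step}
Let $N\succeq0$ have rank at most $m-1$. If $\|z\|^2\le T$ and $z^\top\Gamma(N)z\le L$, then $\Phi(N+zz^\top)\le\Phi(N)+2L$.
\end{lemma}

\begin{proof}
Work on an $m$-dimensional space that contains $z$ and the range of $N$, adding zero coordinates if needed. Put $\lambda=\lambda(N)$. Let $A$ be obtained from $\lambda I-N$ by raising all eigenvalues below $h$ to $h$, and let $Z=A-(\lambda I-N)\succeq0$. Then
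\[
\Gamma(N)=h^2A^{-2},\qquad\Phi(N)=L\lambda+\tr Z+h^2\tr A^{-1}.
\]
We have $z^\top A^{-1}z\le\|z\|\,\|A^{-1}z\|\le\sqrt{TL}/h=1/2$. Hence $A-zz^\top\succ0$, and the Sherman--Morrison formula gives
\[
h^2\tr(A-zz^\top)^{-1}=h^2\tr A^{-1}+\frac{z^\top\Gamma(N)z}{1-z^\top A^{-1}z}\le h^2\tr A^{-1}+2L.
\]
Let $u_j$ be orthonormal eigenvectors of $N+zz^\top$ with eigenvalues $\mu_j'$, and put $t_j=u_j^\top Zu_j\ge0$. Then $u_j^\top(A-zz^\top)u_j=t_j-(\mu_j'-\lambda)>0$. A direct minimization shows that $\varphi(x)\le t+h^2/(t-x)$ whenever $t\ge0$ and $t>x$. Also $1/(u^\top Bu)\le u^\top B^{-1}u$ for every unit vector $u$ and every $B\succ0$. Thus
\[
\sum_j\varphi(\mu_j'-\lambda)\le\tr Z+h^2\tr(A-zz^\top)^{-1}.
\]
Using this $\lambda$ in the definition of $\Phi(N+zz^\top)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:dim}
For arbitrary inputs, $\dim U\le6L$ at all times. Just before task $a$, every unit vector $u\perp U$ satisfies $\sum_{b<a}\omega_b\langle u,Y_b\rangle^2\le7T$.
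\end{lemma}

\begin{proof}
Both updates preserve the identity $N=\Pi_{U^\perp}\big(\sum_b\omega_bY_bY_b^\top\big)\Pi_{U^\perp}$, where $b$ runs over the tasks processed so far. Together with the stopping rule of the inner loop, this gives the second claim.

Initially $\Phi\le2TL+m\varphi(-2T)=2TL+2mL\le4TL$. By Lemma \ref{lem:step} with $z=\sqrt{\omega_a}\,y$, adding a task increases $\Phi$ by at most $2L$. As long as $\Phi\le6TL$, we have $\lambda(N)\le6T$. A deflation then replaces an eigenvalue $\mu>7T$ by zero, and lowers $\Phi$ by at least
\[
\varphi(\mu-\lambda)-\varphi(-\lambda)\ge(\mu-\lambda+2h)-h\ge T.
\]
By induction, $\Phi\le4TL+2mL\le6TL$ throughout. Since $\Phi$ is positive, there are at most $6L$ deflations.
\end{proof}

\subsubsection{Counting the poorly approximated tasks}

Let $\mathcal H_a$ be generated by the outliers and by $Y_1,\dots,Y_a$. For $a\in\G$, let $B_a=\dist^2(\theta_a,U)$, computed just before task $a$. This quantity is $\mathcal H_{a-1}$-measurable, and $\xi_a$ is independent of $\mathcal H_{a-1}$. Put $d_a=\dist^2(\theta_a,V)$ and $\Lambda=\log(2+\|\Theta_S\|^2/T)$. Define
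\[
S_L=\{a\in S:\ B_a>L,\ d_a\le L/2600\}.
\]

\begin{lemma}\label{lem:count}
$L\,\E|S_L|\lesssim rT\Lambda$.
\end{lemma}

\begin{proof}
We first show that genuine tasks receive enough weight. Assumption \ref{as:noise} gives $\E\xi_a\xi_a^\top\preceq2I$ and $\E\|\xi_a\|^2\le2p$. First-order optimality in \eqref{eq:pot} gives $\sum_j\varphi'(\mu_j-\lambda)\le L$. So $\Gamma(N)\preceq I$ has trace at most $L$ on the range of $N$. On the kernel of $N$ it equals $h^2/\lambda^2\le L/T$ times the identity. Conditionally on $\mathcal H_{a-1}$, it follows that
\[
\E\|y\|^2\le2B_a+4p,\qquad\E\,y^\top\Gamma(N)y\le2B_a+8L.
\]
Hence $\E[1/\omega_a\mid\mathcal H_{a-1}]\le13+4B_a/L$, which is at most $17B_a/L$ for $a\in S_L$. Put
\[
\omega_a'=\frac L{34B_a},\qquad S'=\{a\in S_L:\omega_a\ge\omega_a'\}.
\]
By Markov's inequality, $\E|S_L|\le2\E|S'|$.

Now work on the event $\|\Xi\|^2\le2T$, which has probability at least $1-e^{-T}$. For $a\in S'$, let
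\[
A_a=TI+\sum_{b\in S',\,b<a}\omega_b'\theta_b\theta_b^\top.
\]
Let $u$ be the unit vector along $\Pi_{U^\perp}\theta_a$, just before task $a$. Since $\theta_b=Y_b-\xi_b$ and $\omega_b'\le\omega_b\le1$, Lemma \ref{lem:dim} gives $u^\top A_au\le T+14T+4T=19T$. By the Cauchy--Schwarz inequality,
\[
B_a=\langle u,\theta_a\rangle^2\le19T\,\theta_a^\top A_a^{-1}\theta_a.
\]
So $\omega_a'\theta_a^\top A_a^{-1}\theta_a\ge L/(646T)$. Adding task $a$ to the sum multiplies $\det A_a$ by $1+\omega_a'\theta_a^\top A_a^{-1}\theta_a$, and therefore raises its logarithm by at least $L/(1300T)$. Consequently
\[
\frac{L|S'|}{1300T}\le\log\det\Big(I+\frac1T\sum_{a\in S'}\omega_a'\theta_a\theta_a^\top\Big)\le r\Lambda+\frac1T\sum_{a\in S'}d_a\le r\Lambda+\frac{L|S'|}{2600T}.
\]
The middle step uses Fischer's determinant inequality for the blocks $V$ and $V^\perp$, with $\log\det(I+M)\le\tr M$ on the second block. Thus $L|S'|\le2600\,rT\Lambda$ on this event. Its complement contributes at most $pme^{-T}\lesssim1$ to $L\,\E|S'|$.
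\end{proof}

\subsubsection{Completion of the proof}

Fix $a\in\G$, condition on $\mathcal H_{a-1}$, and write $B_a^L$ for $B_a$ at scale $L$. Let $L^*$ be the smallest scale with $B_a^L\le L$. It exists because $B_a^{\bar L}=0$. Put $\theta^*=\Pi_{U_{L^*}}\theta_a$, and let $\Pi_L'$ be the projector onto $U_L+\mathrm{span}(\theta^*)$. The choice of $\hat L$ gives
\[
\|\hat\theta_a-\theta_a\|^2\le\|\theta^*-\theta_a\|^2+2\langle\xi_a,\hat\theta_a-\theta^*\rangle+32L^*-32\hat L.
\]
The inner-product term is at most $4\|\Pi'_{\hat L}\xi_a\|^2+\frac12\|\hat\theta_a-\theta_a\|^2+\frac12\|\theta^*-\theta_a\|^2$. Therefore
\[
\|\hat\theta_a-\theta_a\|^2\le67L^*+8\max_L\big(\|\Pi_L'\xi_a\|^2-8L\big).
\]
By Lemma \ref{lem:dim}, $p\wedge\mathrm{rank}\,\Pi_L'\le7L$ at every scale. Assumption \ref{as:noise} then bounds the expected maximum by $\sum_Le^{-L}\le1$. Hence
\[
\E\big[\|\hat\theta_a-\theta_a\|^2\mid\mathcal H_{a-1}\big]\le75L^*.
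\]
Since $L^*\le2p$, this proves the second claim of the theorem.

Let $a\in S$. At every scale $L<L^*$ we have $B_a^L>L$, so either $a\in S_L$ or $L<2600d_a$. Thus
\[
L^*=1+\sum_{L<L^*}L\le1+5200\,d_a+\sum_{L<\bar L}L\,\mathbf 1\{a\in S_L\}.
\]
Sum over $a\in S$, take expectations, and apply Lemma \ref{lem:count} at each of the $O(\log(2p))$ scales. The term $|S|\le T$ is absorbed. \qed

\subsection{Proof of Corollary \ref{cor:polypca}}

Let $X$ be the $n\times d$ data matrix of a genuine task. Write $X=G\Sigma^{1/2}$, where $G$ has standard Gaussian entries and $\Sigma=I+\sigma P_a$. A Lipschitz scalar function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Apply this to $x\mapsto g(|x|)$ and the matrix $n^{-1/2}\big(\begin{smallmatrix}0&X\\X^\top&0\end{smallmatrix}\big)$. The lower right block of the result is $Y_a$. Hence $Y_a$ is a $16s$-Lipschitz function of $G$.

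If $\|\hat\Sigma_a-\Sigma\|\le\sigma/8$, then Weyl's inequality shows that $Y_a$ is the projector onto the top $K$ eigenvectors of $\hat\Sigma_a$. By fact (c), this event fails with probability at most $2e^{-cn\sigma^2}\lesssim s^2$. In all cases $\|Y_a-P_a\|_F^2\le d$. With \eqref{eq:pooled}, we obtain
\begin{equation}\label{eq:soft}
\E\|Y_a-P_a\|_F^2\lesssim s^2Kd.
\end{equation}
By orthogonal invariance, $\theta_a:=\E Y_a=\beta_1P_a+\beta_0(I-P_a)$, where $\beta_0,\beta_1\in[0,1]$ depend only on $(n,d,K,\sigma)$. Jensen's inequality and \eqref{eq:soft} give
\[
K(1-\beta_1)^2+(d-K)\beta_0^2\lesssim K/C_0.
\]
Hence $\beta_1-\beta_0\ge1/2$ when $C_0$ is large.

We check Assumption \ref{as:noise} for $\xi_a=Y_a-\theta_a$. The Gaussian Poincar\'e inequality and \eqref{eq:soft} give $\E\|\Pi_U\xi_a\|_F^2\lesssim s^2(Kd\wedge\dim U)$. Gaussian concentration for Lipschitz functions then gives the first tail bound. For a unit vector $u\in\R^{\G}$, the variable $\|\sum_au_a\xi_a\|_F$ is $16s$-Lipschitz in the underlying Gaussian entries and has mean $O(s\sqrt{Kd})$. A union bound over a $\frac12$-net of at most $5^m$ such vectors gives the second tail bound.

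Apply Theorem \ref{thm:poly} to the space $V+\mathrm{span}(I)$, whose dimension is at most $2r$. The distance of $\theta_a$ from this space is at most $\dist(P_a,V)$. Also $\|\Theta_S\|^2\le kd$, so $\|\Theta_S\|^2/(v(p+m))\le mn$. Finally, $\langle\hat\theta_a,\hat P_a-P_a\rangle\ge0$ implies
\[
\frac{\beta_1-\beta_0}2\|\hat P_a-P_a\|_F^2\le\langle\hat\theta_a-\theta_a,\hat P_a-P_a\rangle.
\]
Thus $\|\hat P_a-P_a\|_F\le4\|\hat\theta_a-\theta_a\|_F$, and both bounds of Theorem \ref{thm:poly} carry over. \qed

\end{document}
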